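# Symmetric patterns with a bounded number of defects in Thomson's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known low-energy icosahedral states of $N$ charges on a sphere relieve their strain with a number of dislocations that grows with $N$. We determine the order of the lowest energy that can be reached with a fixed number $M$ of defects. As $N\to\infty$, it exceeds the triangular-lattice value by an amount of exact order $N^{3/2}/M$. This order is attained with full icosahedral symmetry for every large $N$ that the symmetry permits. A number of defects growing arbitrarily slowly therefore suffices to reach the lattice value, and a bounded number does not. Patterns whose dislocations stay on fixed lines, like those reported for ring removal, never reach it.

---

In Thomson's problem $N$ unit charges are placed at points $x_i$ of the unit sphere so as to minimize $E=\sum_{i<j}|x_i-x_j|^{-1}$. Large configurations are compared through

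$$\mathcal E=\frac{2E-N^2}{N^{3/2}},\tag{1}$$

for which a perfect triangular lattice would give $\mathcal E_\infty=-1.1061033\ldots$ [1,2]. No such lattice fits on the sphere, since Euler's formula requires the coordination numbers $d_i$ to satisfy $\sum_i(6-d_i)=12$. The icosadeltahedral configurations [3] meet this requirement with twelve fivefold charges, but are strained throughout.

Dislocations reduce the strain [4,5]. Pérez-Garrido and Moore [6] used Toomre's ring removal to obtain icosahedrally symmetric states with five lines of dislocations around each disclination, and reached $\mathcal E=-1.105623$ at $N=15152$. They suggested that, for special $N$, the problem may reduce to choosing the rings. Continuum theories of such scars [4,7,8] use a number of dislocations proportional to $\sqrt N$, and numerical searches now reach thousands of charges [9]. On the rigorous side, optimality of the triangular lattice in the plane was proved recently [10], and a quantitative version on flat tori has been announced [11]. For the logarithmic energy on the sphere, a construction with a sublinear energy gap is given in Ref. [12]. To our knowledge, how many defects are needed to approach $\mathcal E_\infty$ has not been determined. That is the question we answer here.

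Neighbors are defined by the Delaunay triangulation, with ties broken arbitrarily. A charge is *regular* if it has six neighbors and its Voronoi cell lies between the caps of radii $N^{-1/2}/10$ and $10N^{-1/2}$ about it. All other charges are *defects*. The lattice spacing is $3.81N^{-1/2}$, so the condition on the cell only excludes near collisions and voids, and 10 could be replaced by any larger constant.

Let $G$ be the full icosahedral group, of order 120. We call $N$ *admissible* if $N\equiv0,2,12,20,30,32,42$ or $50\pmod{60}$. Every $G$-invariant configuration has admissible $N$.

**Theorem.** *There are positive constants $c,C,M_0$ such that the following hold.*

*(a) For every $M\ge M_0$ and all sufficiently large $N$, there is a configuration with at most $M$ defects and $\mathcal E\le\mathcal E_\infty+C/M$. If $N$ is admissible, it can be taken $G$-invariant.*

*(b) Every sequence of configurations with at most $M$ defects has $\liminf_{N\to\infty}\mathcal E\ge\mathcal E_\infty+c/M$.*

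*(c) If a sequence has $o(N)$ defects and none lies in a fixed cap, then $\liminf\mathcal E-\mathcal E_\infty$ is at least a positive constant depending only on the radius of the cap.*

Part (c) covers the patterns of Ref. [6], provided their dislocations keep to the lines observed there. For one fixed $M$ and all large $N$, the configurations of (a) then have lower energy, whichever rings are removed.

The idea behind (a) is to use a few fivefold–sevenfold pairs whose members are a macroscopic distance apart. Such pairs, viewed as cone points of a flat surface, were used by Kupferman and Maor [13] to approximate curved surfaces. We arrange them on branching lines borrowed from Xia's transport networks [14], and fit a lattice to the surface by Thurston's linear coordinates [15]. Parts (b) and (c) use the computer-assisted theorem of Ref. [10], stated at Eq. (12). Part (a) does not.

Below, $c$ and $C$ are absolute positive constants, and $C_m$ may depend on a parameter $m$ that is eventually fixed. The *poles* are the twelve points on the fivefold axes. The triangular lattice of unit density is $\Lambda$, with spacing $a$ given by $a^2=2/\sqrt3$. The *distortion* $K$ of a map is the ratio of the singular values of its derivative; $\log K$ is subadditive under composition.

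Our maps must preserve area exactly, and two devices will ensure this. First, take a convex polygon with centroid 0 and gauge function $\rho$, equal to 1 on the boundary. The map

$$x\mapsto x\sqrt{1+\epsilon(\rho(x)-1)}\tag{2}$$

fixes the boundary, has derivative $I+O(\epsilon)$ for polygons of bounded shape, and has Jacobian $1+\epsilon(3\rho/2-1)$. It can therefore remove jumps of a Jacobian by constant factors from face to face.

Second, let $f$ be a density of mean 1 on the sphere with $\sup|f-1|+\mathrm{Lip}\,f\le\eta$ small. The solution of $\Delta\phi=f-1$ has $\|\phi\|_{C^2}\le C\eta$ by Schauder's estimate. The time-one flow of $\nabla\phi/[(1-t)f+t]$ is then $(1+C\eta)$-bi-Lipschitz and carries $f$ to the uniform density [16]. It commutes with the symmetries of $f$.

**The construction starts from a polyhedron.** Let $m$ be a large multiple of 10, and let $h$ be small depending on $m$. Around each pole put a ring of $m$ points with spacing $h$, placed $G$-invariantly and off the mirrors. In one fundamental triangle of $G$, add a maximal $h$-separated set of points at distance at least $h$ from the mirrors and from the caps bounded by the rings. Add its images under $G$, and let $P_0$ be the boundary of the convex hull.

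Twelve faces of $P_0$ are regular $m$-gons. The other faces have sides at least $ch$, and circumradii at most $Ch$ because their circumscribed caps are empty.

On a face at distance $d$ from the origin, radial projection onto the sphere has Jacobian $d/|x|^3$. Precede it by (2) with $1+\epsilon/2=1/d$. The Jacobian becomes continuous, equal to $1+O(h^2)$, and Lipschitz with constant $C_mh$. Rescale $P_0$ to area $4\pi$ and apply the flow above. This gives an area-preserving map

$$\Psi_0:P_0\to S^2,\qquad\text{bi-Lipschitz with constant }1+C_mh.\tag{3}$$

We next put a fivefold disclination at each pole. After scaling, a sector of the polar $m$-gon is $\{0\le Y\le1,\ |X|\le tY\}$ with $t=\tan(\pi/m)$. Replace it by a region $\{|x|\le w(y)\}$, where $w$ starts at 0 with slope $t_1=\tan(5\pi/6m)$, changes to slope $2t$ on reaching a value $w_1$, and stops at $w=t$. Map this region to the sector by

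$$tY^2=2\int_0^yw,\qquad X=\lambda x,\qquad\lambda=tY/w.\tag{4}$$

The map preserves area, and its derivative is $\mathrm{diag}(\lambda,1/\lambda)+O(1/m)$. Before the change of slope $\lambda^2=t/t_1=6/5+O(m^{-2})$. After it,

$$\lambda^2=\tfrac12+\left(t/t_1-\tfrac12\right)w_1^2/w^2 .$$

Choose $w_1$ so that $\lambda=1$ at $w=t$. The map is then the identity on the outer side.

Gluing these pieces gives a polyhedral surface $P$ and an area-preserving map $\Psi_1:P\to P_0$. It has $K\le6/5+O(1/m)$ and is the identity outside an area $C_mh^2$. The cone angle at each pole is $5\pi/3$. Each pole is also surrounded by a new inner ring of $m$ vertices, each with curvature (angle deficit) $O(1/m)$. These are joined to the old ring by spokes.

Cut the spokes into pieces of length comparable to $h$. These pieces and the edges of $P_0$ form a graph. For an absolute constant $\beta\in(0,1/2)$, its edges are the long diagonals of nonoverlapping flat rhombi whose sides have slope $\beta$.

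**The curvature at all vertices other than the poles must now be removed.** We need a $G$-invariant flow $\theta_e$ on the graph whose net outflow at each such vertex equals its curvature, and which satisfies

$$|\theta_e|\le C/m,\qquad\sum_eh\,|\theta_e|^{3/4}\le C_m.\tag{5}$$

On the spokes, the flow is fixed by the inner ring and is $O(1/m)$. It then remains to carry the curvature of $P_0$ to the $12m$ outer ring vertices, delivering $\pi/3m$ to each. The curvature of $P_0$ at a vertex is the area of its spherical Voronoi cell, so we may treat the area of the sphere as the mass to be moved.

Divide the sphere into $12m$ regions of area $\pi/3m$ and diameter at most $Cm^{-1/2}$ [17]. Join a point of each region to a pole by a smooth arc. Choose the arcs independently of $h$, disjoint except at the poles, and arriving along the $12m$ meridians through the ring vertices.

Consider the dyadic cubes of $\mathbb R^3$ with sides $2^{-k}$ between $mh$ and $m^{-1/2}$. For each region and each cube meeting it, pick a vertex within $Cmh$ of their intersection. The mass at a point $x$ starts at the vertex nearest to $x$. It visits the vertices picked for its region and the successively larger cubes containing $x$, and then goes to the start of the arc of its region. Each move uses a simple edge path within $Cmh$ of the connecting geodesic. Finally the mass follows a simple edge path within $Ch$ of the arc to its ring vertex.

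The mass crossing a given edge at scale $2^{-k}$ originates within $C2^{-k}$ of it, so it is at most $C4^{-k}$. These bounds sum to $C/m$. For small $h$, each edge is used by at most $C$ arcs. This proves the first bound in (5).

At scale $2^{-k}$ there are at most $C_m4^k$ paths. Each has at most $C_m2^{-k}/h$ edges and carries at most $C4^{-k}$. Since $|\theta|^{3/4}$ is subadditive, this scale contributes at most $C_m2^{-k/2}$ to the sum in (5). The arcs and spokes contribute at most $C_m$. Averaging the flow over $G$ makes it invariant and preserves (5).

**A flow along an edge is realized by replacing the edge with a sawtooth.** One tooth is described by the following lemma.

**Lemma 1.** *For small $\theta>0$, let $\zeta$ be the odd function on $[-1,1]$ with $\zeta(1)=0$ whose graph consists of three segments, inclined at $-\theta/2$, $\pi/6-\theta/2$ and $-\theta/2$. Let $p,q$ be its corners. There is an area-preserving bi-Lipschitz map from $\{\zeta(x)\le y\le\beta(1-|x|)\}$ onto $\{0\le y\le\beta(1-|x|)\}$ that fixes the two upper sides and has*

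$$K\le(6/5)^2,\qquad\int(\log K)^2\le C\theta^{3/2}.\tag{6}$$

*At $z=x+iy$ with $|z|\ge\beta/8$, its derivative is $I+O(\theta)$. For $|z|\le\beta/5$, the derivative is a rotation on the graph of $\zeta$ and is locally Lipschitz with constant $C/\mathrm{dist}(z,\{p,q\})$.*

*Proof.* First use coordinates in which the outer segments are horizontal, $p=0$ and $q=be^{i\pi/6}$, where $b=4\sin(\theta/2)$. Extend the outer segments to infinity, and let $H$ be the region above the resulting curve. It is contained in the upper half-plane $U$.

Define a map $A$ on $U$ by

$$A(re^{i\varphi})=\sqrt{5/6}\;r\,e^{\frac{6i}5(\varphi-\pi/6)}\qquad(\pi/6\le\varphi\le\pi).$$

For $0\le\varphi\le\pi/6$, let $A$ be the linear map given by its derivative on the ray $\varphi=\pi/6$. Then $A$ preserves area, has $K=6/5$, is homogeneous of degree one, and has a locally Lipschitz derivative away from 0.

The left ray of $\partial H$ and the segment $pq$ are sent into the real axis. The right ray lies in the sector where $A$ is linear. Hence $A(H)=A(q)+A(U)$, and

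$$\Phi(z)=A^{-1}\big(A(z)-A(q)\big)\tag{7}$$

maps $H$ onto $U$, preserves area, and has $K\le(6/5)^2$. On each of the three pieces of $\partial H$, the stretches of $A$ and $A^{-1}$ cancel, so $D\Phi$ is a rotation there. Homogeneity gives the stated Lipschitz bound, as well as $|\Phi-z|\le Cb$ and $|D\Phi-I|\le Cb/|z|$.

Return to the coordinates of the lemma and write $\Phi(x,y)=(X,Y)$. For $|z|\le1$ we have $|\Phi-z|\le C\theta$ and $|D\Phi-I|\le C\theta/|z|$. Since $\Phi$ preserves area, the form $(y-Y)\,dx+(X-x)\,dY$ is closed and equals $dS$ for some function $S$. On the graph of $\zeta$ we may normalize $S$ to equal $S_0(x)=\int_{-1}^x\zeta$. Both $S_0$ and $S_0'$ vanish at $x=\pm1$.

On the half-annulus $\beta/4\le|(x,Y)|\le\beta/2$, the function $S$ is a function of $(x,Y)$ with $C^{1,1}$ norm $O(\theta)$. Modify $S_0$ on $|x|\le\beta/8$ so that its second derivative is $O(\theta)$, and put

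$$S_1=S_0(x)\,\chi\!\left(\frac{2Y}{\beta(1-x^2)}\right).$$

Here $\chi$ is smooth, equals 1 near 0, and vanishes beyond 1. The $C^{1,1}$ norm of $S_1$ is also $O(\theta)$.

Interpolate from $S$ to $S_1$ across the half-annulus with a smooth cutoff, obtaining $S_*$. Outside the inner half-disc, replace $\Phi$ by

$$(x,\;Y+\partial_xS_*)\mapsto(x+\partial_YS_*,\;Y).$$

This map preserves area, has derivative $I+O(\theta)$, joins on to $\Phi$, and fixes the upper sides. It sends the graph of $\zeta$ to $Y=0$ because $S_*=S_0$ there. The combined map is a local homeomorphism that is a homeomorphism between the boundaries, so it is a homeomorphism. Finally, $\int(\log K)^2\le C\theta^2\log(1/\theta)\le C\theta^{3/2}$. ∎

Glue two mirror copies of this region along the graph of $\zeta$, and insert them in place of a rhombus. This creates cone angles $5\pi/3$ at $p$ and $7\pi/3$ at $q$. It also moves curvature $\theta$ from the left end of the diagonal to the right end.

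Orient each edge with nonzero flow so that $\theta_e>0$. Divide it into $n_e=\lceil\theta_e^{3/4}/h\rceil$ equal parts, and insert a tooth in each part. The curvature cancels at every division point and at every vertex of $P$ other than the poles. We obtain a $G$-invariant flat surface $\Sigma$ whose cone angles are all $5\pi/3$ or $7\pi/3$, together with an area-preserving map $\Psi_2:\Sigma\to P$. An edge crossing a mirror is reversed by it and so carries no flow. Hence the poles are the only cone points on the mirrors.

Let $\Sigma_*$ consist of the cone points of $\Sigma$ and the preimages of the vertices of $P$. Put $\Psi=\Psi_0\circ\Psi_1\circ\Psi_2$. By (5) and (6), the teeth number $\sum n_e\le C_mh^{-2}$, and they contribute at most $C\sum_eh^2\theta_e^{3/2}/n_e\le C_mh^2$ to $\int(\log K)^2$. With (3) and (4), this gives

$$|\Sigma_*|\le C_mh^{-2},\qquad\int_\Sigma(\log K_\Psi)^2\le C_mh^2.\tag{8}$$

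We also need a local property of $\Psi$. Consider a sufficiently small disc whose distance from $\Sigma_*$ exceeds $C_0$ times its radius. On it, the derivatives of $\Psi_2$ and $\Psi_1$ vary by at most $C/C_0+C/m$ in flat charts, by Lemma 1 and (4). The map $\Psi_0$ is nearly an isometry. So, given $\epsilon>0$, we can fix $m$ and $C_0$ such that for all small $h$:

> (∗) On every such disc, $\Psi$ changes distances, up to a factor $1\pm\epsilon$, like a linear map with determinant 1 and $K\le(6/5)^3=1.728$.

This bound matters because $1.728<\sqrt3$. A linear map with distortion $K$ opens an angle of $60^\circ$ to at most $2\arctan(K/\sqrt3)$. It therefore keeps all lattice triangles acute, and they remain the unique Delaunay triangulation. By compactness there is an absolute $\epsilon>0$ with the following property. A charge is regular whenever the charges within 100 spacings of it have the mutual distances of such a deformed lattice, up to a factor $1\pm3\epsilon$. We fix this $\epsilon$, and with it $m$ and $C_0$.

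**We now place the charges.** A fundamental domain of $G$ in $\Sigma$ is a disc with three geodesic sides and corner angles $\pi/6,\pi/3,\pi/2$. Its interior cone angles are multiples of $\pi/3$. It therefore carries a parallel field of six lattice directions in which each side is parallel to a mirror line of $\Lambda$.

Triangulate the domain, with the cone points among the vertices, and lay out each triangle in the plane according to this field. The edge vectors satisfy three kinds of linear conditions. They sum to zero around each triangle. The two copies of an interior edge differ by a fixed sixth root of unity. The boundary edges have fixed mirror directions.

In a basis of $\Lambda$ these conditions have rational coefficients, so rational points are dense in their solution space $V$. Solutions near ours describe domains with the same cone and corner angles. For an integer solution $\xi$, the 120 reflected copies form a closed surface tiled by equilateral triangles. It has $60Q(\xi)+2$ vertices, where the quadratic form $Q$ is the area of the domain in units of one triangle.

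The form $Q$ has rank at least two. Indeed, lengthening one outer segment of a tooth and shortening the other by the same amount traces a line in $V$. Along it the area is affine and nonconstant, which is impossible for a multiple of the square of a linear form.

Let $\xi_0$ be an integer solution whose shape is close to ours. Since the rank is at least two, there is an integer $\xi_1$ that is $Q$-orthogonal to $\xi_0$ and has $Q(\xi_1)\ne0$. Then

$$Q(k\xi_0+j\xi_1)=k^2Q(\xi_0)+j^2Q(\xi_1).$$

With $j=O(\sqrt k)$, these values exceed any large integer $n$ by at most $O(n^{1/4})$. Now let the shape of $\xi_0$ approach ours slowly as $n\to\infty$. For every large $N$ we obtain a tiled surface $\Sigma_N$ with between $N$ and $N+o(\sqrt N)$ vertices. After scaling to area $4\pi$, these surfaces converge to $\Sigma$.

The piecewise affine map $\Sigma_N\to\Sigma$ tends to an isometry. Use (2) to make its Jacobian equal to 1 on the edges of the fixed triangulation, and follow it by $\Psi$. The resulting density on the sphere tends to 1 in Lipschitz norm, and the flow above makes it uniform. We thus have a $G$-equivariant, area-preserving map $\Sigma_N\to S^2$. It differs from $\Psi$ by composition on both sides with maps whose bi-Lipschitz constants tend to 1. The charges are the images of the vertices.

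The $o(\sqrt N)$ surplus vertices are removed as follows. In a flat part of each fundamental domain, use lattice coordinates $(j,k)$ and delete the sites $(1,0),\dots,(l,0)$. For $k\ge1$, move $(j,k)$ to $(j,k-\delta)$, where

$$\delta=L^{-1}\max\{0,\ \min(j,\ l+1-j,\ L+1-k)\}$$

and $L$ is a large constant. Except near its two ends, the gap closes into a lattice with strain $O(1/L)$, and the points stay separated. Choosing $l$ leaves a surplus of less than 200, which we may take to be at least 62. For admissible $N$, remove it by deleting orbits of 60 sites on the mirrors and orbits of 12, 20 and 30 sites on the axes. For other $N$, delete any sites.

By (∗), a defect can occur only within a bounded number of spacings of $\Sigma_*$, of the ends of the deleted rows, or of these last vacancies. By (8), there are at most $Ch^{-2}$ defects for all large $N$.

**We turn to the energy.** Rescale the sphere to area $N$, and denote the charges by $y_i$. Writing $1/r$ as a superposition of Gaussians gives

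$$\mathcal E=\frac1{2\pi}\int_0^\infty\frac{e_\tau}{\sqrt\tau}\,d\tau,\qquad e_\tau=\frac1N\sum_{i\ne j}e^{-\tau|y_i-y_j|^2}-\frac\pi\tau\left(1-e^{-\tau N/\pi}\right).\tag{9}$$

With $\nu=\sum_i\delta_{y_i}-dA$, we have

$$e_\tau+1=\frac1N\iint e^{-\tau|y-y'|^2}\,d\nu\,d\nu\ge0.\tag{10}$$

Every configuration therefore has $e_\tau\ge-\min(1,\pi/\tau)$.

For a linear map $F$ of determinant 1, put

$$e_\tau(F)=\sum_{v\in\Lambda\setminus0}e^{-\tau|Fv|^2}-\frac\pi\tau,$$

and let $W(F)$ be the corresponding integral (9). This is the Ewald energy of $F\Lambda$, so $W(I)=\mathcal E_\infty$. It is a smooth function of $F^TF$, and sixfold symmetry eliminates the term linear in the shear. Hence $W(F)\le\mathcal E_\infty+C(\log K)^2$ for $K\le2$.

Our configurations are uniformly separated, and $\Psi$ is differentiable almost everywhere. Near a point of differentiability, the rescaled charges converge to the lattice $D\Psi\,\Lambda$. By bounded convergence, $e_\tau$ tends to the mean of $e_\tau(D\Psi)$ over $\Sigma$ for each $\tau$.

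To pass to the limit in (9) we need a dominating function. For $\tau\ge1$, separation gives $|e_\tau|\le C/\tau$. For $\tau\le1$, we use that the map preserves area. The images of the cells dual to the tiling give

$$\nu=\sum_i(\delta_{y_i}-\mu_i)+\nu',$$

where $\mu_i$ is a probability measure within a bounded distance of $y_i$, and $\nu'$ has total variation $o(\sqrt N)$. By the bound on the second derivatives of the Gaussian, the terms $i$ and $j$ interact in (10) by at most $C\tau e^{-\tau|y_i-y_j|^2/2}$. This sums over $j$ to at most $C$. The self-interaction of $\nu'$ is $o(N)$, and cross terms are handled by Cauchy–Schwarz. Thus $|e_\tau|\le C$.

Dominated convergence and (8) now give

$$\lim_{N\to\infty}\mathcal E=\frac1{4\pi}\int_\Sigma W(D\Psi)\le\mathcal E_\infty+Ch^2.\tag{11}$$

Taking $h$ to be a large constant times $M^{-1/2}$ proves (a).

**The lower bounds rest on the following result** [10]. For every $\tau>0$ there is a real radial Schwartz function $f$ on the plane with

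$$f(x)\le e^{-\tau|x|^2},\qquad\hat f\ge0,\qquad\hat f(0)-f(0)=\sum_{v\in\Lambda\setminus0}e^{-\tau|v|^2}.\tag{12}$$

For a Delaunay edge of rescaled length $\ell$, put $s=\ell^2-a^2$. Let $\langle\cdot\rangle$ denote the mean over edges joining regular charges. Triangles with three regular vertices have sides and circumradii bounded above and below, so their shapes lie in a compact set.

**Lemma 2.** *If there are $o(N)$ defects, then $\mathcal E-\mathcal E_\infty\ge c\langle s^2\rangle-o(1)$.*

*Proof.* We first show that $e_\tau\ge e_\tau(I)-o(1)$ for every $\tau$. Discard the defects, which only lowers the pair sum and leaves a separated set. For a real radial Schwartz function $\phi$, the Cauchy–Schwarz inequality on the sphere gives

$$\frac1N\int\Big(\sum_i\phi(|y-y_i|)\Big)^2dA\ge\hat\phi(0)^2-o(1).$$

By separation and rapid decay, the left side is $N^{-1}\sum_{i,j}(\phi*\phi)(|y_i-y_j|)+o(1)$. Take $\hat\phi=\chi(\hat f+\epsilon')^{1/2}$, with a wide smooth radial cutoff $\chi$ and small $\epsilon'>0$. Then $\phi*\phi$ approximates $f$ in the Schwartz topology. Hence

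$$\frac1N\sum_{i,j}f(|y_i-y_j|)\ge\hat f(0)-o(1),$$

and (12) gives the claim.

Next we improve this bound for large $\tau$, starting with nearest neighbors and an area estimate of Fejes Tóth's type [18]. Take a disc of radius $a/\sqrt3$, and let $\alpha(\ell)$ be the area of its part beyond a line at distance $\ell/2$ from the center. Removing six such parts with $\ell=a$ leaves a hexagon of area 1. So the Voronoi cell of a regular charge has area at least $1-\sum[\alpha(\ell)-\alpha(a)]-o(1)$, summed over its six edges.

Let $\eta(s)$ be the positive multiple of $\alpha(a)-\alpha(\ell)$ with $\eta'(0)=1$. The cells have total area at most $N$, so $\langle\eta\rangle\le o(1)$. The function $\eta$ is nondecreasing and satisfies $\eta(s)\ge s-Cs^2$. For large $\tau$ and all the values of $s$ that occur,

$$e^{-\tau s}-1+\tau\eta(s)\ge c\,\tau s^2.\tag{13}$$

To see this, fix a small $s_0>0$. For $s\le0$, use $e^{-x}-1+x\ge x^2/2$ with $x=\tau s$. For $0\le s\le s_0$, use $e^{-x}-1+x\ge\frac14\min(x^2,x)$. For $s\ge s_0$, the left side is at least $\tau\eta(s_0)-1$, and $s$ is bounded. By (13), nearest neighbors contribute at least

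$$6e^{-\tau a^2}\left(1+c\tau\langle s^2\rangle\right)-o(1)\tag{14}$$

to the pair sum in (9).

As in Theil's crystallization proof [19], more distant pairs are controlled by the nearest ones. Give each Delaunay triangle the reference metric of an equilateral triangle of side $a$. This metric is flat at regular charges. On a cap free of defects it therefore has a single-valued developing map, which sends the charges into $\Lambda$.

Fix finitely many sixfold orbits of vectors $v\in\Lambda$ with $|v|>a$. From each of the $N-o(N)$ charges that have no defect nearby, draw the reference geodesics corresponding to these vectors. They end at distinct charges, because the developing map is single-valued.

Let $F_T$ be the linear map from the reference triangle to the actual triangle $T$. By Jensen's inequality, the squared distance between the ends of a geodesic is at most the mean of $|F_Tv|^2$ along it. Sum over starting points and over one orbit. By the symmetry of $\Lambda$, all but $o(N)$ triangles receive the same weight, divided equally among three directions $120^\circ$ apart. The mean squared distance for this orbit is thus at most

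$$|v|^2\left(1+\langle s\rangle/a^2\right)+o(1).$$

For a triangle of area $|T|$, the quantity $\sum\ell^2-4\sqrt3\,|T|$ is nonnegative and vanishes for equilateral triangles. On our compact set of shapes it is therefore at most $C\sum s^2$. The $2N-o(N)$ regular triangles have total area at most $N$, and $3a^2=2\sqrt3$. Hence $\langle s\rangle\le C\langle s^2\rangle+o(1)$.

By convexity of the exponential, the distant pairs contribute at least

$$\sum_ve^{-\tau|v|^2}\left(1-C\tau|v|^2\langle s^2\rangle\right)-o(1).$$

Let the finite set of orbits exhaust the lattice. The loss is at most $C\tau e^{-3\tau a^2}\langle s^2\rangle$, which for large $\tau$ is less than half the gain in (14). So $e_\tau\ge e_\tau(I)+c\langle s^2\rangle-o(1)$ on a fixed interval of $\tau$. Fatou's lemma in (9), justified by (10), completes the proof. ∎

**It remains to show that curvature forces strain.** We return to the unit sphere and may assume that $\mathcal E$ is bounded, so that the charges become equidistributed. For a region $B$ free of defects, let $\mathsf e(B)$ be the integral over $B$ of the largest $s^2$ on the Delaunay triangle containing each point.

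Let $\psi=e^{6i\vartheta}$ be the bond-orientational order parameter, where $\vartheta$ is the direction of one edge of that triangle. It is a unit section of the sixth power of the tangent bundle. This bundle has nonzero curvature, so it has no nonzero parallel section on any open set. By Rellich's compactness theorem, all its smooth sections satisfy

$$\int_\Omega|\tilde\psi|\le C_\Omega\int_\Omega|\nabla\tilde\psi|\tag{15}$$

when $\Omega$ is a cap or the whole sphere.

The rigidity theorem of Friesecke, James and Müller [20] states that for every $W^{1,2}$ map $u$ from a planar disc to the plane there is a rotation $R$ with

$$\|Du-R\|_2\le C\,\|\mathrm{dist}(Du,SO(2))\|_2 .$$

Let $B$ be a disc of fixed small radius $r$ on the sphere, at positive distance from the defects. Apply the theorem to the developing map of $B$, in normal coordinates, which distort lengths by $O(r^2)$. We obtain a unit section $\psi_B$, parallel along the radii of $B$, with $|\nabla\psi_B|\le Cr$ and

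$$\int_B|\psi-\psi_B|\le Cr\left(\sqrt{\mathsf e(B)}+r^3\right)+o(1).\tag{16}$$

Suppose that $\Omega$ is covered with bounded overlap by $J$ discs $B_j$ of radii $r_j\le r_0$. Suppose also that they carry a partition of unity with $|\nabla\chi_j|\le C/r_j$. Assume that (16) holds on each disc, with quantities $\mathsf e_j$ satisfying $\sum\mathsf e_j\le C\langle s^2\rangle$ in place of $\mathsf e(B_j)$. Put $\tilde\psi=\sum\chi_j\psi_{B_j}$. Then

$$\nabla\tilde\psi=\sum\nabla\chi_j\,(\psi_{B_j}-\psi)+\sum\chi_j\nabla\psi_{B_j}.$$

Since $|\psi|=1$, Eqs. (15) and (16) give

$$|\Omega|\le C_\Omega\sum_j\left(\sqrt{\mathsf e_j}+r_j^3\right)+o(1)\le C_\Omega\left(\sqrt{J\langle s^2\rangle}+r_0\right)+o(1).\tag{17}$$

Fixing $r_0$ small gives $\langle s^2\rangle\ge c_\Omega/J-o(1)$. For (c), take $\Omega$ to be the concentric cap of half the radius and use discs of equal size. Lemma 2 then proves (c).

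For (b) we need a cover of the whole sphere with $J\le CM$, however the defects cluster. Pass to a subsequence along which they converge to a set $Z$ of at most $M$ points. Call $r\le r_0$ *isolating* for $z\in Z$ if no point of $Z$ is at a distance from $z$ in $(r/2,10r)$. Let $r_z$ be the largest isolating radius.

Go through $Z$ in order of decreasing $r_z$, and keep $z$ unless it lies within $r_{z'}/2$ of a point $z'$ already kept. Any two kept points are at least $10\max(r_z,r_{z'})$ apart, and the closed discs of radii $r_z/2$ about the kept points cover $Z$. Define the 1-Lipschitz function

$$\sigma(x)=\min\Big\{r_0,\ \min_{z\text{ kept}}\max\big(r_z,\mathrm{dist}(x,z)\big)\Big\}.$$

We claim that

$$\int_{S^2}\sigma^{-2}\le C\left(M+r_0^{-2}\right).\tag{18}$$

Choose nested maximal $2^{-k}$-separated subsets $Z_k$ of $Z$, and suppose that $\sigma(x)<r=2^{-k}<r_0$. Then some $z\in Z$ within $r$ of $x$ has $r_z<r$. So $r$ is not isolating for $z$, and some $z'\in Z$ is at a distance from $z$ in $(r/2,10r)$.

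The points $z$ and $z'$ lie within $r/8$ of two points of $Z_{k+3}$. These are distinct and less than $16r$ apart, so they are not both in $Z_{k-4}$. Thus $x$ is within $12r$ of $Z_{k+3}\setminus Z_{k-4}$, and

$$4^k\,\big|\{\sigma<2^{-k}\}\big|\le C\,|Z_{k+3}\setminus Z_{k-4}| .$$

Summing over $k$ counts each point of $Z$ at most seven times, which proves (18).

Take a Whitney cover by discs of radii $r_j=\sigma(x_j)/100$ about points $x_j$. By (18), it has $J\le CM$ discs. A disc that misses every $B(z,r_z)$ with $z$ kept stays away from the defects, so (16) applies to it.

For each kept $z$, the annulus with radii $3r_z/4$ and $3r_z$ is covered by a bounded chain of overlapping, defect-free discs of radius $r_z/8$. Comparing (16) on neighboring discs gives a single unit section $\psi_z$, parallel along the radii from $z$. It satisfies (16) on the whole annulus, with $r=r_z$ and with $\mathsf e$ taken over the chain. Redefine $\psi$ to equal $\psi_z$ on $B(z,r_z)$.

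Only boundedly many discs of the cover meet $B(z,r_z)$. They have radii comparable to $r_z$ and lie in $B(z,3r_z)$, so (16) holds on them with the section $\psi_z$. The chains belonging to different $z$ are disjoint. Therefore (17) applies and gives $\langle s^2\rangle\ge c/M-o(1)$. Lemma 2 now proves (b). ∎

In conclusion, the least energy attainable with $M$ defects exceeds $\mathcal E_\infty$ by an amount of exact order $1/M$ as $N\to\infty$, and imposing icosahedral symmetry does not change this order. Letting $M$ grow slowly in (a) gives symmetric configurations with $\mathcal E\to\mathcal E_\infty$ and fewer defects than any prescribed function of $N$ that tends to infinity. These results are asymptotic and the constants have not been optimized. We make no claim about the sizes computed in Ref. [6], nor that our configurations are exact ground states.

---

[1] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).

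[2] A. B. J. Kuijlaars and E. B. Saff, Trans. Amer. Math. Soc. **350**, 523 (1998).

[3] E. L. Altschuler *et al.*, Phys. Rev. Lett. **78**, 2681 (1997).

[4] M. J. W. Dodgson and M. A. Moore, Phys. Rev. B **55**, 3816 (1997).

[5] A. Pérez-Garrido, M. J. W. Dodgson and M. A. Moore, Phys. Rev. B **56**, 3640 (1997).

[6] A. Pérez-Garrido and M. A. Moore, *Symmetric patterns of dislocations in Thomson's problem*, arXiv:cond-mat/9905217.

[7] M. J. Bowick, D. R. Nelson and A. Travesset, Phys. Rev. B **62**, 8738 (2000).

[8] I. García-Aguilar, P. Fonda and L. Giomi, *Dislocation screening in crystals with spherical topology*, arXiv:2002.02446.

[9] P. Amore and D. J. Wales, arXiv:2610.08122.

[10] OpenAI, *An atomic certificate for triangular-lattice universal optimality* (2026), Theorem 1.2 and Lemma 2.1; see also *Universal optimality of the triangular lattice* (2026). Preprints at github.com/openai/math.

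[11] C. B. Muratov and T. M. Simon, *Wigner crystallization in the plane*, arXiv:2612.00414.

[12] R. Kabra *et al.*, arXiv:2611.15783.

[13] R. Kupferman and C. Maor, arXiv:1410.2906 and arXiv:1410.2909.

[14] Q. Xia, Commun. Contemp. Math. **5**, 251 (2003).

[15] W. P. Thurston, Geom. Topol. Monogr. **1**, 511 (1998).

[16] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).

[17] E. A. Rakhmanov, E. B. Saff and Y. M. Zhou, Math. Res. Lett. **1**, 647 (1994).

[18] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum* (Springer, Berlin, 1953).

[19] F. Theil, Commun. Math. Phys. **262**, 209 (2006).

[20] G. Friesecke, R. D. James and S. Müller, Comm. Pure Appl. Math. **55**, 1461 (2002).
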